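\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{\Large\bf A short proof of global exponential growth\\ of total mass for superdiffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be the superdiffusion on $\R^d$ associated with $Lu+\beta u-ku^2$, where $\beta$ is a Kato class potential and $k\ge0$ is locally bounded. Engl\"ander, Ren and Song proved that the total mass $\|X_t\|$ grows at an exponential rate of at most $\lambda_\infty$, the $L^\infty$-growth bound of the semigroup of $L+\beta$. They also proved that this rate is reached along a sequence of times, with positive probability, when $\lambda_\infty>0$, $k$ is bounded and a ratio condition holds.

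We prove each half of their theorem in one paragraph, under the same hypotheses. The upper bound comes from one supermartingale, and the lower bound from the Laplace functional of one constant function. The same tools show that, under the hypotheses of the lower bound, $\liminf_{t\to\infty}e^{-\lambda_\infty t}\|X_t\|>0$ with positive probability.

When $\lambda_\infty=0$, under their assumptions on $\beta$, we show that weak extinction occurs exactly when the integral of $k$ along the diffusion is almost surely infinite. Their criterion for rotation invariant models follows.
\end{abstract}

\tableofcontents

\medskip
\noindent{\bf AMS Subject Classifications}: Primary 60J80; Secondary 60G57, 60J68

\medskip
\noindent{\bf Keywords and Phrases}: superdiffusion, total mass, growth bound, resolvent, Feynman--Kac formula, weak extinction.

\section{Introduction}

\subsection{Model}

The setting is that of Engl\"ander, Ren and Song \cite{ERS}. Let
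$$
L=\tfrac12\nabla\cdot a\nabla+b\cdot\nabla\quad\mbox{on }\R^d.
$$
Here $a$ is symmetric, bounded and uniformly elliptic, with $C^{1,\eta}$ entries, and $b=a\nabla Q$ is measurable and grows at most linearly. The $L$-diffusion $(\xi_t,\Pi_x)$ is a conservative strong Markov process with continuous paths and a transition density. A probability and its expectation are denoted by the same symbol. We write $M(\R^d)$ for the finite measures on $\R^d$, and set $\langle f,\mu\rangle=\int f\dd\mu$, $\|\mu\|=\langle1,\mu\rangle$ and $\Pi_\mu=\int\Pi_x\,\mu(\mathrm{d}x)$.

Throughout, $k\ge0$ is a locally bounded Borel function, and $\beta$ belongs to the Kato class:
$$
\lim_{t\downarrow0}\sup_x\Pi_x\int_0^t|\beta(\xi_s)|\dd s=0 .
$$
Put $e_q(t)=\exp\int_0^tq(\xi_s)\dd s$. By Khas'minskii's lemma (see \cite[Chapter 3]{CZ}), $\sup_x\Pi_xe_{|\beta|}(t)<\infty$ for every $t$. Hence
$$
P_tf(x):=\Pi_x[e_\beta(t)f(\xi_t)]
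$$
is a semigroup on the bounded Borel functions.

The $(L,\beta,k)$-superprocess $(X_t,\P_\mu)$ is the $M(\R^d)$-valued Markov process such that, for bounded Borel $f\ge0$,
\begin{equation}\label{laplace}
\P_\mu\exp\langle-f,X_t\rangle=\exp\langle-u_f(t,\cdot),\mu\rangle,
\end{equation}
where $u=u_f$ is the minimal nonnegative solution of
\begin{equation}\label{cumulant}
u(t,x)=\Pi_xf(\xi_t)+\Pi_x\int_0^t\left[\beta(\xi_s)u(t-s,\xi_s)-k(\xi_s)u(t-s,\xi_s)^2\right]\mathrm{d}s .
\end{equation}
By construction, $u_f$ is bounded on $[0,T]\times\R^d$ for each $T$. As in \cite{ERS}, the paths of $X$ are assumed to be c\`adl\`ag. We say that $X$ exhibits \emph{weak extinction} under $\P_\mu$ if $\|X_t\|\to0$, $\P_\mu$-a.s.

\subsection{Motivation}

The largest expected mass that a unit initial mass can produce at time $t$, and its exponential rate, are
$$
H(t):=\sup_xP_t1(x),\qquad\lambda_\infty:=\lim_{t\to\infty}\frac1t\log H(t).
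$$
The principal theorem of \cite{ERS} transfers this rate from expectations to sample paths. Our aim is to make the transfer with as little machinery as possible.

\subsection{Known results}

The mass in a bounded set is governed by the generalized principal eigenvalue of $L+\beta$; see Pinsky \cite{P96} and Engl\"ander and Kyprianou \cite{EK}. That eigenvalue can be strictly smaller than $\lambda_\infty$.

For the total mass, the basic result is \cite[Theorem 1.7]{ERS}, which is Theorem \ref{th1} below. (We use the numbering of the arXiv version.) Its upper bound is proved there by cutting time into short intervals, checking an approximate submartingale property on each, and combining an extension of Doob's inequality with the Borel--Cantelli lemma. Engl\"ander \cite{E18} later treated this method in general form. The lower bound in \cite{ERS} uses the variance formula, the Paley--Zygmund inequality and a Gronwall argument. For $\lambda_\infty=0$, the same paper characterizes weak extinction in the radial case, using exit measures and a Harnack-type lemma, and raises the question of the non-radial case.

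Maillard and Tough \cite{MT} study global growth for branching particle systems. In \cite[Section 2]{MT} they use the resolvent of the constant function as a supersolution, and they derive growth at all large times from a bounded subsolution. Both ideas have counterparts below. Obtaining an eigenfunction as a limit of normalized resolvents is a classical device for positive operators; see, e.g., \cite{K}. Our starting point, the Feynman--Kac form of \eqref{cumulant}, is standard; compare \cite{D,EK}.

Finally, the finiteness of $\int_0^\infty k(\xi_s)\dd s$ is a familiar condition for the existence of bounded positive solutions of the linear equation $Lu=ku$; see \cite{B,GH,P08}. Sheu \cite{S} used superdiffusions to classify the bounded solutions of related semilinear equations.

\subsection{Our main results}

The first theorem is due to Engl\"ander, Ren and Song. Our contribution is the proof in Section \ref{s:main}. Define
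$$
\rho(x):=\liminf_{t\to\infty}\frac{P_t1(x)}{H(t)} .
$$

\begin{theorem}[Over- and under-scaling, \cite{ERS}]\label{th1}
Fix a nonzero $\mu\in M(\R^d)$.
\begin{description}
\item{(1)} If $\lambda>\lambda_\infty$, then $e^{-\lambda t}\|X_t\|\to0$, $\P_\mu$-a.s. Thus $\lambda_\infty<0$ implies weak extinction.
\item{(2)} Suppose that
\begin{equation}\label{hyp}
k\mbox{ is bounded},\qquad\lambda_\infty>0,\qquad\rho(x)>0\mbox{ for all }x\in\R^d.
\end{equation}
Then for every $\lambda<\lambda_\infty$,
$$
\P_\mu\Big(\limsup_{t\to\infty}e^{-\lambda t}\|X_t\|=\infty\Big)>0 .
$$
\end{description}
\end{theorem}

The proof rests on two choices. In (1) we weight $X_t$ by a function comparable to $1$ that produces a true supermartingale on the whole time axis. This removes the short intervals, the extension of Doob's inequality and the summation. In (2) we divide $\|X_t\|$ by $\int_0^tH(s)\dd s$. At this scale the nonlinear term changes the log-Laplace functional by at most a constant factor, so no second moment is needed.

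The same tools give more at the exact scale $e^{\lambda_\infty t}$.

\begin{theorem}[Scaling at $\lambda_\infty$]\label{th2}
Assume \eqref{hyp}, let $K>0$ be an upper bound for $k$, and fix a nonzero $\mu\in M(\R^d)$.
\begin{description}
\item{(1)} There is a Borel function $h$ with $\rho\le h\le1$ and $P_th=e^{\lambda_\infty t}h$ for all $t\ge0$. Moreover,
\begin{equation}\label{explicit}
\P_\mu\Big(\liminf_{t\to\infty}e^{-\lambda_\infty t}\|X_t\|>0\Big)\ge1-\exp\Big(-\frac{\lambda_\infty\langle h,\mu\rangle}{eK}\Big)>0 .
\end{equation}
\item{(2)} If also $e^{-\lambda_\infty t}H(t)\to\infty$, then
$$
\P_\mu\Big(\limsup_{t\to\infty}e^{-\lambda_\infty t}\|X_t\|=\infty\Big)>0 .
$$
\end{description}
\end{theorem}

Part (1) strengthens Theorem \ref{th1}(2) with no extra hypothesis. Together with Theorem \ref{th1}(1), it shows that $t^{-1}\log\|X_t\|\to\lambda_\infty$ with positive probability. Part (2) recovers \cite[Theorem 1.8(1)]{ERS}. The boundedness of $k$ is not repeated in the statement of that result, but its proof in \cite{ERS} uses it.

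For the last theorem we assume that
\begin{equation}\label{gauge}
\sup_x\Pi_x\int_0^\infty|\beta(\xi_s)|\dd s<\infty\quad\mbox{and}\quad g(x):=\Pi_xe_\beta(\infty)\ \mbox{ is bounded}.
\end{equation}
By \cite[Proposition 2.1 and Theorem 2.2]{CS}, \eqref{gauge} holds whenever $\xi$ is transient, $\beta$ is in the Green-tight Kato class ${\bf K}_\infty(\xi)$, and $g\not\equiv\infty$. These are the assumptions made in \cite{ERS} for the case $\lambda_\infty=0$.

\begin{theorem}[Weak extinction]\label{th3}
Assume \eqref{gauge}, and fix a nonzero $\mu\in M(\R^d)$.
\begin{description}
\item{(1)} $X$ exhibits weak extinction under $\P_\mu$ if and only if
$$
A:=\int_0^\infty k(\xi_s)\dd s=\infty,\qquad\Pi_\mu\mbox{-a.s.}
$$
\item{(2)} Suppose that $\beta$ and $k$ are radial, and that the law of the process $|\xi|$ under $\Pi_x$ depends only on $|x|$. Then $X$ exhibits weak extinction under $\P_\mu$ if and only if
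\begin{equation}\label{green}
\Pi_x\int_0^\infty e_\beta(s)k(\xi_s)\dd s=\infty\quad\mbox{for all }x\in\R^d .
\end{equation}
\end{description}
\end{theorem}

\begin{remark}
Part (2) is the criterion of \cite[Theorem 1.12 and Remark 1.13]{ERS}, with ``$L$ is radial'' read as rotation invariance, which is the property used in the proof there. The statement in \cite{ERS} asks only that $Q$ and the entries of $a$ be radial functions. This does not force rotation invariance, as a constant non-scalar matrix shows. For such operators we claim only part (1). We do not revisit \cite[Theorems 1.8(2) and 1.10]{ERS}.
\end{remark}

\subsection{Outline}

Section 2 contains two examples. Theorems \ref{th1} and \ref{th2} are proved in Section 3, and Theorem \ref{th3} in Section 4. For completeness, the Appendix derives the standard Feynman--Kac formula. No lemma of \cite{ERS} is used.

\section{Examples}

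The first example tests the constant in \eqref{explicit}.

\begin{example}[Constant coefficients]
Let $\beta\equiv B>0$ and $k\equiv K>0$. Then $\lambda_\infty=B$ and $\rho\equiv h\equiv1$. The total mass is Feller's branching diffusion, and $\lim_te^{-Bt}\|X_t\|$ is positive with probability $1-\exp(-B\|\mu\|/K)$. So the exponent in \eqref{explicit} is sharp up to the factor $e$.
\end{example}

The second shows that \eqref{green} does not imply weak extinction in the absence of symmetry.

\begin{example}[Branching in a cylinder]
Let $L=\frac12\Delta$ on $\R^4$, $\beta\equiv0$ and
$$
k(x)=x_4^2\,{\bf 1}_{\{x_1^2+x_2^2+x_3^2\le1\}} .
$$
For each $x$, $\Pi_xk(\xi_t)$ is of order $t\cdot t^{-3/2}$ as $t\to\infty$, so \eqref{green} holds. But three-dimensional Brownian motion eventually leaves the unit ball for good, so $A<\infty$ a.s. By Theorem \ref{th3}(1), weak extinction fails for every nonzero $\mu$.
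\end{example}

\section{Proofs of Theorem \ref{th1} and Theorem \ref{th2}}

Reading \eqref{cumulant} as a linear equation with potential $\beta-ku_f$ gives the Feynman--Kac formula
\begin{equation}\label{FK}
u_f(t,x)=\Pi_x\Big[e_\beta(t)f(\xi_t)\exp\Big(-\int_0^tk(\xi_s)u_f(t-s,\xi_s)\dd s\Big)\Big]
\end{equation}
(see the Appendix). In particular, $u_f(t,\cdot)\le P_tf$. Replacing $f$ by $\theta f$ in \eqref{laplace} and \eqref{FK}, and differentiating at $\theta=0+$ by dominated convergence, gives the usual formula for the mean:
\begin{equation}\label{mean}
\P_\mu\langle f,X_t\rangle=\langle P_tf,\mu\rangle .
\end{equation}
If $k\le K$, then inserting the bound $u_f(s,\cdot)\le\|P_sf\|_\infty$ into \eqref{FK} gives
\begin{equation}\label{lower}
u_f(t,\cdot)\ge\exp\Big(-K\int_0^t\|P_sf\|_\infty\dd s\Big)P_tf .
\end{equation}

The function $H$ is locally bounded, and it is Borel because it is a supremum of continuous functions of $t$. Since $H(nt)\le H(t)^n$ for all $n$, we have $H(t)\ge e^{\lambda_\infty t}$.

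\subsection{Proof of Theorem \ref{th1}}\label{s:main}

(1) Take $\gamma\in(\lambda_\infty,\lambda)$. The function $R_\gamma:=\int_0^\infty e^{-\gamma s}P_s1\dd s$ is bounded. It also satisfies $\inf R_\gamma>0$, because the Kato condition and Jensen's inequality give $\inf_xP_s1(x)\ge1/2$ for all small $s$. Moreover,
\begin{equation}\label{resolvent}
e^{-\gamma t}P_tR_\gamma=R_\gamma-\int_0^te^{-\gamma s}P_s1\dd s\le R_\gamma .
\end{equation}
By \eqref{mean} and the Markov property, $e^{-\gamma t}\langle R_\gamma,X_t\rangle$ is a nonnegative supermartingale, so it is a.s.\ bounded over rational $t\ge0$. Hence $e^{-\gamma t}\|X_t\|$ is a.s.\ bounded over rational $t$, and over all $t$ by right continuity. As $\gamma<\lambda$, the claim follows.

\medskip\noindent
(2) Let $k\le K$ and $I(t):=\int_0^tH(s)\dd s$. Since $I(t)\ge(e^{\lambda_\infty t}-1)/\lambda_\infty$, it is enough to prove
\begin{equation}\label{key}
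\P_\mu\Big(\limsup_{t\to\infty}\frac{\|X_t\|}{I(t)}>0\Big)>0 .
\end{equation}
For the constant function $f\equiv1/I(t)$, the integral in \eqref{lower} equals $1$. So, by \eqref{laplace},
$$
\P_\mu\exp\Big(-\frac{\|X_t\|}{I(t)}\Big)\le\exp\Big(-e^{-K}\,\frac{\langle P_t1,\mu\rangle}{H(t)}\cdot\frac{H(t)}{I(t)}\Big).
$$
If \eqref{key} fails, the left side tends to $1$. By Fatou's lemma, $\liminf_t\langle P_t1,\mu\rangle/H(t)\ge\langle\rho,\mu\rangle>0$, so $H(t)/I(t)\to0$. But then
$$
\log I(t)=\log I(1)+\int_1^t\frac{H(s)}{I(s)}\dd s=o(t),
$$
which contradicts the exponential growth of $I$.\qed

\begin{remark}
The last display takes the place of the Gronwall argument in \cite[Lemma 3.2]{ERS}. Neither the symmetry of $\xi$ nor its transition density has been used.
\end{remark}

\subsection{Proof of Theorem \ref{th2}}

(1) For $\gamma>\lambda_\infty$ put
$$
Z_\gamma:=\int_0^\infty e^{-\gamma s}H(s)\dd s\ge\frac1{\gamma-\lambda_\infty},\qquad h_\gamma:=\frac{R_\gamma}{Z_\gamma}\le1 .
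$$
Dividing \eqref{resolvent} by $Z_\gamma$, we get for each $t$
\begin{equation}\label{approx}
\|h_\gamma-e^{-\gamma t}P_th_\gamma\|_\infty\to0\quad\mbox{as }\gamma\downarrow\lambda_\infty .
\end{equation}
Choose $\gamma_n\downarrow\lambda_\infty$ so that $h_{\gamma_n}$ converges weak-$*$ in $L^\infty(\R^d,\mathrm{d}x)$. For each $x$, the kernel $P_1(x,\mathrm{d}y)$ has an integrable density, so $P_1h_{\gamma_n}(x)$ converges. By \eqref{approx}, $h_{\gamma_n}$ converges everywhere to a function $h\le1$, and bounded convergence gives $P_th=e^{\lambda_\infty t}h$.

Now $h_\gamma(x)$ is the average of $P_s1(x)/H(s)$ under the probability measure $Z_\gamma^{-1}e^{-\gamma s}H(s)\dd s$. The mass that this measure gives to any bounded interval tends to $0$ as $\gamma\downarrow\lambda_\infty$. Therefore $h\ge\rho$.

By \eqref{mean}, $e^{-\lambda_\infty t}\langle h,X_t\rangle$ is a nonnegative martingale. Let $W$ be its a.s.\ limit along the rationals. Since $h\le1$ and $\|X_t\|$ is right continuous, $\liminf_te^{-\lambda_\infty t}\|X_t\|\ge W$. Take $\theta=\lambda_\infty/K$ and $f=\theta e^{-\lambda_\infty t}h$. Then $P_tf=\theta h$, and the integral in \eqref{lower} is at most $1/K$. Letting $t\to\infty$ along the rationals in \eqref{laplace} yields
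$$
\P_\mu(W=0)\le\P_\mu e^{-\theta W}\le\exp\big(-e^{-1}\theta\langle h,\mu\rangle\big),
$$
which proves \eqref{explicit}.

\medskip\noindent
(2) We have
$$
e^{-\lambda_\infty t}I(t)\ge e^{-\lambda_\infty}\int_{t-1}^te^{-\lambda_\infty s}H(s)\dd s\to\infty,
$$
so the claim follows from \eqref{key}.\qed

\section{Proof of Theorem \ref{th3}}

Let $(\mathcal G_t)$ be the usual augmented filtration of $\xi$. By \eqref{gauge}, $e_\beta(t)\to e_\beta(\infty)\in(0,\infty)$ a.s., and Jensen's inequality gives $\inf g>0$. The Markov property gives
\begin{equation}\label{closed}
e_\beta(t)g(\xi_t)=\Pi_x[e_\beta(\infty)\mid\mathcal G_t],
\end{equation}
and hence $P_tg=g$.

\subsection{The general case}

The nonnegative martingale $\langle g,X_t\rangle$ converges to a limit $W$, in probability and a.s.\ along the rationals. Since $g$ lies between two positive constants and $\|X_t\|$ is right continuous, weak extinction means that $W=0$ a.s. By \eqref{laplace}, the limit $w(x):=\lim_tu_g(t,x)\le g(x)$ exists, and
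$$
\P_\mu e^{-W}=e^{-\langle w,\mu\rangle}.
$$
So weak extinction holds if and only if $w=0$ $\mu$-a.e. It remains to show that, for every $x$,
$$
w(x)>0\quad\Longleftrightarrow\quad\Pi_x(A<\infty)>0 .
$$

Since $u_g\le\|g\|_\infty$, \eqref{FK} and \eqref{closed} give
$$
w(x)\ge\Pi_x\big[e_\beta(\infty)e^{-\|g\|_\infty A}\big].
$$
This proves the implication from right to left.

For the converse, the Markov property of $X$ gives
$$
e^{-w(x)}=\lim_{s\to\infty}\P_{\delta_x}\exp\langle-u_g(s,\cdot),X_t\rangle=\P_{\delta_x}\exp\langle-w,X_t\rangle .
$$
That is, $u_w(t,\cdot)=w$ for all $t$. By \eqref{FK} with $f=w$, the process $N_t:=e_{\beta-kw}(t)w(\xi_t)$ is a $\Pi_x$-martingale. It is dominated by the martingale \eqref{closed}, so it is uniformly integrable. Its c\`adl\`ag version therefore converges a.s.\ to a limit $N_\infty$ with $\Pi_xN_\infty=w(x)$. By Fubini's theorem, changing the version does not affect time integrals, so a.s.
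$$
\int_0^\infty k(\xi_t)\frac{N_t}{e_\beta(t)}\dd t=\int_0^\infty(kw)(\xi_t)\,e_{-kw}(t)\dd t\le1 .
$$
On $\{N_\infty>0\}$ the ratio $N_t/e_\beta(t)$ has a positive limit, and so $A<\infty$ there. If $w(x)>0$, this event has positive probability. This proves (1).

\subsection{The radial case}

Put $\varphi(x):=\Pi_x[e_\beta(\infty)e^{-A}]$. By (1), weak extinction holds if and only if $\varphi=0$ $\mu$-a.e. Both $\varphi$ and $g$ are radial. For $y\ne0$, let $\tau$ be the exit time of $\xi$ from the ball $B(0,|y|)$, which is a.s.\ finite. The strong Markov property gives
$$
\varphi(0)=\varphi(y)\,\Pi_0e_{\beta-k}(\tau),\qquad0<\Pi_0e_{\beta-k}(\tau)\le\Pi_0e_\beta(\tau)=\frac{g(0)}{g(y)} .
$$
Since $\inf g>0$, either $\varphi\equiv0$ or $c:=\inf\varphi>0$.

In the first case weak extinction holds. Also $A=\infty$ a.s.\ under every $\Pi_x$, and \eqref{green} follows because $\inf_se_\beta(s)>0$ a.s.

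In the second case weak extinction fails. So does \eqref{green}, since by the Markov property
\begin{align*}
c\,\Pi_x\int_0^\infty e_\beta(s)k(\xi_s)\dd s&\le\Pi_x\int_0^\infty e_\beta(s)(k\varphi)(\xi_s)\dd s\\
&=\Pi_x\Big[e_\beta(\infty)\int_0^\infty k(\xi_s)\,e^{-\int_s^\infty k(\xi_r)\dd r}\dd s\Big]\le g(x).
\end{align*}
This proves (2).\qed

\section{Appendix: The Feynman--Kac formula}

We derive \eqref{FK} from \eqref{cumulant}. Fix $t$ and $x$, and for $0\le s\le t$ put
$$
Y_s=u_f(t-s,\xi_s),\qquad q_s=\beta(\xi_s)-k(\xi_s)Y_s .
$$
The process $Y$ is bounded, so $\int_0^t|q_s|\dd s<\infty$ a.s. The term with $\beta$ in \eqref{cumulant} is absolutely integrable, and the equation then shows that the term with $k$ is too. By \eqref{cumulant} and the Markov property,
$$
M_s:=Y_s+\int_0^sq_rY_r\dd r=\Pi_x\Big[f(\xi_t)+\int_0^tq_rY_r\dd r\ \Big|\ \mathcal G_s\Big]
$$
is a martingale. Pass to c\`adl\`ag versions of $M$ and $Y$, which does not affect the time integrals. With $E_s=\exp\int_0^sq_r\dd r$, the product rule gives $\mathrm{d}(E_sY_s)=E_s\dd M_s$. Thus $EY$ is a local martingale on $[0,t]$. It is dominated by a constant multiple of the integrable variable $e_{|\beta|}(t)$, so it is a martingale. Equating its means at $s=0$ and $s=t$ gives \eqref{FK}.\qed

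\begin{thebibliography}{99}

\bibitem{B} C. J. K. Batty. Asymptotic stability of Schr\"odinger semigroups: path integral methods. {\it Math. Ann.} {\bf 292} (1992), 457--492.

\bibitem{CS} Z.-Q. Chen and R. Song. General gauge and conditional gauge theorems. {\it Ann. Probab.} {\bf 30} (2002), 1313--1339.

\bibitem{CZ} K. L. Chung and Z. Zhao. {\it From Brownian Motion to Schr\"odinger's Equation}. Springer, Berlin, 1995.

\bibitem{D} E. B. Dynkin. Superprocesses and partial differential equations. {\it Ann. Probab.} {\bf 21} (1993), 1185--1262.

\bibitem{E18} J. Engl\"ander. A Doob-type maximal inequality and its applications to various stochastic processes. arXiv:1805.07700 (2018).

\bibitem{EK} J. Engl\"ander and A. E. Kyprianou. Local extinction versus local exponential growth for spatial branching processes. {\it Ann. Probab.} {\bf 32} (2004), 78--99.

\bibitem{ERS} J. Engl\"ander, Y.-X. Ren and R. Song. Weak extinction versus global exponential growth of total mass for superdiffusions. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 52} (2016), 448--482. arXiv:1301.6842.

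\bibitem{GH} A. Grigor'yan and W. Hansen. A Liouville property for Schr\"odinger operators. {\it Math. Ann.} {\bf 312} (1998), 659--716.

\bibitem{K} S. Karlin. Positive operators. {\it J. Math. Mech.} {\bf 8} (1959), 907--937.

\bibitem{MT} P. Maillard and O. Tough. Generalised principal eigenvalues and global survival of branching Markov processes. arXiv:2505.12127 (2025).

\bibitem{P96} R. G. Pinsky. Transience, recurrence and local extinction properties of the support for supercritical finite measure-valued diffusions. {\it Ann. Probab.} {\bf 24} (1996), 237--267.

\bibitem{P08} R. G. Pinsky. A probabilistic approach to bounded/positive solutions for Schr\"odinger operators with certain classes of potentials. {\it Trans. Amer. Math. Soc.} {\bf 360} (2008), 6545--6554.

\bibitem{S} Y.-C. Sheu. On positive solutions of some nonlinear differential equations: a probabilistic approach. {\it Stochastic Process. Appl.} {\bf 59} (1995), 43--53.

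\end{thebibliography}

\end{document}
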